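# The Cahn–Hilliard–Canham–Helfrich flow from Reifenberg flat initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke and Wilke proved local well-posedness of the Cahn–Hilliard–Canham–Helfrich system for data in a Besov space embedded in $C^2$, with a small initial height function. We prove existence, uniqueness in a scale-invariant class, continuous dependence and instantaneous smoothing under a flatness condition that involves no derivatives of the data. We also show that the condition is necessary for solutions in this class. It covers all $C^1$ immersions with continuous concentration and, for surfaces, all $W^{2,2}$ Lipschitz immersions with concentration in $H^1\cap L^\infty$. As special cases, the Willmore and surface diffusion flows are well posed from Reifenberg flat domains, whose boundaries may be fractal.

## 1. Introduction

### 1.1 The system

Let $\Gamma_t\subset\mathbb R^{n+1}$, $n\ge1$, be closed hypersurfaces with unit normal $\nu$, normal velocity $V$ and normal time derivative $\partial^\bullet$. Put $L=-\nabla\nu$, $H=\operatorname{tr}L$ and $G=\frac12(H^2-|L|^2)$. Garcke and Wilke [GW] consider the energy
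$$\mathcal E=\int_\Gamma\Big(\tfrac12\alpha(c)(H-\bar H(c))^2+\alpha^G(c)G+\tfrac\gamma2|\nabla c|^2+\Psi(c)\Big)dA$$
of a membrane carrying a concentration $c$, and the system
$$\begin{aligned}
\partial^\bullet c-cHV&=\operatorname{div}(m\nabla\mu),\\
\mu&=-\gamma\Delta c+\Psi'+\tfrac12\alpha'(H-\bar H)^2-\alpha(H-\bar H)\bar H'+(\alpha^G)'G,\\
V&=-\Delta(\alpha(H-\bar H))-\alpha|L|^2(H-\bar H)+\tfrac12\alpha(H-\bar H)^2H\\
&\quad-\operatorname{div}((H\,\mathrm{Id}+L)\nabla\alpha^G)+\gamma L(\nabla c,\nabla c)+(\tfrac\gamma2|\nabla c|^2+\Psi-\mu c)H.
\end{aligned}$$
The coefficients are smooth functions of $c$, and $\alpha,m,\gamma>0$.

Write $Z=(L,\nabla c)$. With $J=m\nabla\mu$ and $\beta=\gamma m$, the product rule puts the system in the form
$$V=-\alpha(c)\Delta H+P,\qquad \partial^\bullet c-cHV=\operatorname{div}J,\qquad J=-\beta(c)\nabla\Delta c+Q.\tag{1}$$
Here $P$ and $Q$ are finite sums of terms, each a smooth function of $c$ times a metric contraction of $Z\otimes\nabla Z$, $\nabla Z$ or $Z^{\otimes k}$, $0\le k\le3$. Each factor $Z$ stands for $L$ or $\nabla c$.

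We treat every system of the form (1) with coefficients smooth on an open interval $I$ and $\alpha,\beta>0$. The signs of the lower order terms play no role, and logarithmic potentials are allowed. Fix a compact interval $K\subset I$, possibly a point.

### 1.2 Previous results

The only well-posedness result I know for the coupled system is [GW, Theorem 5.2]. It gives a unique local $L_p$-$L_q$ strong solution when the concentration and the height over a smooth embedded reference surface lie in a space $B^s_{qp}$ with $s>2+n/q$, and the height is small in that space.

More is known for the uncoupled Willmore and surface diffusion flows.

- LeCrone, Shao and Simonett [LSS] treat $C^{1+\theta}$ hypersurfaces.
- Koch and Lamm [KL] treat entire graphs with small Lipschitz constant. Chen, Hu and Nguyen [CHN] treat entire graphs that are Lipschitz-close to a mollification of themselves. See [Gu] for graphs with boundary.
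- For the Willmore flow of surfaces, Kuwert and Schätzle [KS] and Palmurella and Rivière [PR2] bound the lifespan of smooth data from below by quantities that make sense for $W^{2,2}$ Lipschitz immersions. The paper [PR2] proposes this as a step towards a flow for such data. Weak flows of spheres with small energy are constructed in [PR1].

For mean curvature flow, which is of second order, Hershkovits [He] treated Reifenberg flat data using the maximum principle. I know of no such result for a fourth order flow.

### 1.3 Definitions

To include immersions, we work in a manifold $N$ with a local diffeomorphism $\iota:N\to\mathbb R^{n+1}$ and the pulled-back flat metric. Distance is written $|x-y|$. A ball $B_r(x)$ is *Euclidean* if $\iota$ maps it bijectively onto $B_r(\iota x)$, and we then identify the two. For embedded hypersurfaces take $N=\mathbb R^{n+1}$.

A *datum* is a pair $(\Omega_0,\sigma_0)$, where $\Omega_0\subset N$ is open with nonempty compact boundary $\Gamma_0$, and $\sigma_0$ is a distribution supported in $\Gamma_0$. The basic example is $\sigma_0=c_0\,dA$.

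Data *converge* if the boundaries converge in Hausdorff distance, the indicator functions converge pointwise off the limit boundary, and the distributions converge.

**Definition.** A datum is *$(\delta,R)$-flat* if, for all $x\in\Gamma_0$ and $0<r\le R$, the ball $B_r(x)$ is Euclidean and there are a unit vector $e$ and a number $a\in K$ such that:

- **(F1)** a point $y\in B_r(x)$ lies in $\Omega_0$ if $(y-x)\cdot e<-\delta r$, and outside $\Omega_0$ if $(y-x)\cdot e>\delta r$;
- **(F2)** $\big|\langle\sigma_0,\varphi\rangle-a\int_{x+e^\perp}\varphi\big|\le\delta r^{n+1}\|D\varphi\|_\infty$ for all $\varphi\in C_c^\infty(B_r(x))$.

It is *vanishingly flat* if for every $\delta>0$ it is $(\delta,R)$-flat for some $R>0$.

Condition (F1) says that $\Omega_0$ is a Reifenberg flat domain. Condition (F2) is modelled on Tolsa's $\alpha$-numbers [To]. Neither $e$ nor $a$ needs to converge as $r\to0$.

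A *solution* is a smooth family of smoothly bounded open sets $\Omega_t$, with compact boundaries $\Gamma_t$ and outer normal $\nu$, together with a smooth $c$, satisfying (1). Put $\sigma_t=c\,dA|_{\Gamma_t}$. The solution *attains* a datum if $(\Omega_t,\sigma_t)$ converges to it as $t\to0$.

**Definition.** A solution on $(0,T]$ is *$\varepsilon$-regular* if at each time $t$, with $r=t^{1/4}$, the balls $B_r(x)$, $x\in\Gamma_t$, are Euclidean and
$$r|Z|\le\varepsilon,\qquad \operatorname{dist}(c,K)\le\varepsilon,\qquad d_{\Gamma_t}(x,y)\le2|x-y|\ \text{ whenever }|x-y|<r.\tag{2}$$

Here $d_{\Gamma_t}$ is the intrinsic distance. The last condition prevents several sheets from emerging from one. For small $\varepsilon$, (2) implies that $\Gamma_t\cap B_r(x)$ is a single graph over $T_x\Gamma_t$ with slope at most $C\varepsilon$.

### 1.4 Results

**Theorem 1.** There are constants $\varepsilon_0,C,C_k>0$, depending only on $n$, $K$ and the system, such that for each $\varepsilon\in(0,\varepsilon_0]$ there is $\delta\in(0,\varepsilon]$ with the following properties.

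**(a) Existence.** Every $(\delta,R)$-flat datum with $R\le1$ is attained by an $\varepsilon$-regular solution on $(0,(\delta R)^4]$. It satisfies $|\nabla^kZ|\le C_k\sqrt\varepsilon\,t^{-(k+1)/4}$ for all $k$.

**(b) Uniqueness.** Two $\varepsilon_0$-regular solutions attaining the same datum coincide.

**(c) Continuous dependence.** If $(\delta,R)$-flat data, $R\le1$, converge to a $(\delta,R)$-flat datum, their solutions converge smoothly on compact subintervals of $(0,(\delta R)^4]$.

**(d) Necessity.** Every $\varepsilon$-regular solution on $(0,T]$, $T\le\varepsilon^4$, attains a datum, and this datum is $(C\sqrt\varepsilon,T^{1/4}/4)$-flat.

Consequently, the vanishingly flat data correspond bijectively to the germs at $t=0$ of solutions that, for every $\varepsilon$, are $\varepsilon$-regular on some interval $(0,T_\varepsilon]$.

**Corollary 2.** Let $M$ be a closed oriented Riemannian $n$-manifold. Let $f:M\to\mathbb R^{n+1}$ be Lipschitz, with $|df(v)|\ge\kappa|v|$ a.e. for some $\kappa>0$. Suppose that $df$ and $c_0:M\to K$ have vanishing mean oscillation (VMO).

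Then $(f,c_0)$ lifts to a vanishingly flat datum in some $N$, so Theorem 1 applies. The solution is the smooth limit, for small $t>0$, of the classical solutions starting from mollifications of $(f,c_0)$.

The VMO hypothesis holds if $(f,c_0)\in C^1\times C^0$, and also if $(f,c_0)\in W^{2,n}\times W^{1,n}$. In the latter case, for $n=2$ and the gradient flow of $\mathcal E$,
$$\mathcal E(t)+\int_0^t\!\!\int_{\Gamma_\tau}(V^2+m|\nabla\mu|^2)\,dA\,d\tau\le\mathcal E(f,c_0).$$

Compared with [GW], this saves more than one derivative of the surface and more than two of the concentration. It needs neither smallness nor embeddedness.

Theorem 1 also allows small corners and jumps. Indeed, (F1) and (F2) hold if, in every $B_R(x)$, the set $\Omega_0$ is a subgraph with small Lipschitz constant and $c_0$ has values in $K$ and small oscillation.

**Corollary 3.** For small $\delta$, the Willmore flow $V=-\Delta H-|L|^2H+\frac12H^3$ and the surface diffusion flow $V=-\Delta H$ have a unique $\varepsilon_0$-regular solution on $(0,(\delta R)^4]$ starting from any bounded open set in $\mathbb R^{n+1}$ that satisfies (F1) up to scale $R\le1$.

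*Proof.* Take $\alpha=\beta=1$, $Q=0$, $K=\{0\}$ and $\sigma_0=0$. Then (F2) is trivial, $V$ does not involve $c$, and $c=0$ solves the second equation on any evolving surface. ∎

Such sets include snowflake domains whose boundaries have Hausdorff dimension greater than $n$; see [He].

Two ideas below come from [He]: approximating the datum at small scales, and proving uniqueness by showing that two solutions separate at most like a small power of $t$. We replace the maximum principle by a Liouville theorem and an $L^2\times H^{-1}$ estimate. Both use the conserved measure $c\,dA$ as the unknown in place of $c$.

**Conventions.** Fix a compact interval $K'\subset I$ with $K$ in its interior. Constants $C,C_k$ depend only on $n,K,K'$ and the system, never on $\varepsilon$. We write
$$\eta=\sqrt\varepsilon,\qquad r=t^{1/4},$$
and decrease $\varepsilon_0$ finitely many times to make quantities $C\eta$ small.

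## 2. Smooth solutions

**Lemma 4.** Smooth data with concentration in $I$ generate a unique smooth solution for a short time.

*Proof.* Write the surface as a normal graph of height $\rho$ over the initial surface, and let $v$ be the pulled-back concentration. Then (1) is a fourth order system for $(\rho,v)$. The equation for $\rho$ contains at most two derivatives of $v$. So the principal symbol of the linearization at the initial value is triangular, with diagonal entries $-\alpha|\xi|^4$ and $-\beta|\xi|^4$. It becomes negative definite after $v$ is multiplied by a small constant.

A smooth system on a closed manifold that is strongly parabolic in this sense at a smooth initial value has a unique smooth short-time solution [Hu, Theorem 1.1]. ∎

Measuring length in units of $\lambda$ and time in units of $\lambda^4$ turns (1) into a system $(1)_\lambda$. Give $Z$ weight 1 and $\nabla Z$ weight 2. Then $(1)_\lambda$ arises by multiplying each term of weight $k$ in $P,Q$ by $\lambda^{3-k}$. We allow $0\le\lambda\le1$.

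For the graph of a function $u$ over $\mathbb R^n$, with upward normal and $W=\sqrt{1+|\partial u|^2}$, the system reads
$$u_t=WV,\qquad \partial_t(cW)=\operatorname{div}_{\mathbb R^n}(WJ'+cV\partial u),\tag{3}$$
where $J'$ is the horizontal part of $J$.

We use the Landau–Kolmogorov inequality for tensors on a complete manifold:
$$\|\nabla^kS\|_\infty\le C_{k,l}\|S\|_\infty^{1-k/l}\|\nabla^lS\|_\infty^{k/l},\qquad 0<k<l.\tag{4}$$
The case $k=1$, $l=2$ follows by restriction to geodesics, and the general case by iteration. The constant does not depend on the metric.

**Lemma 5.** If a closed smooth solution of $(1)_\lambda$ on $[\frac12,1]$ has $c\in K'$ and $|Z|\le2$, then $|\nabla^kZ|\le C_k$ at $t=1$ for all $k$.

*Proof. Step 1.* Suppose that $|\nabla^kZ|\le A$ for $k\le3$ on a time interval of length $\frac14$. We show that all $\nabla^kZ$ are bounded in terms of $k$ and $A$ at its final time.

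The quantities $L,V,\nabla V$ are bounded. So near any point, on a backward space-time cylinder of fixed size, the sheet through that point is the graph of a function $u$ with bounded slope. The vector $U=(\partial u,c)$ has bounded spatial derivatives up to order four. Differentiating the equation for $u$ once, we get
$$\partial_tU^i+a_i(c)\,g^{jk}g^{lm}\partial_{jklm}U^i=F^i(\lambda,U,\partial U,\partial^2U,\partial^3U),$$
where $a_i\in\{\alpha,\beta\}$, $g$ is the induced metric and $F$ is smooth. There are no off-diagonal fourth order terms, because $u_t$ contains at most two derivatives of $c$, and $c_t$ contains at most four derivatives of $u$.

Thus $U_t$ is bounded. By interpolation, $U,\dots,\partial^3U$ are bounded in a parabolic Hölder norm. The interior Schauder estimates for scalar fourth order parabolic equations [So] gain four derivatives over the coefficients and the right side. Applying them repeatedly bounds all derivatives of $U$.

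*Step 2.* Put
$$q(t)=\max_{1\le k\le3}\|\nabla^kZ(t)\|_\infty^{1/(k+1)},\qquad \Theta=\max_t\,(t-\tfrac12)^{1/4}q(t).$$
Let $\Theta$ be attained at $t_*$, and suppose $\Theta\ge1$. On the second half of $[\frac12,t_*]$ we have $q\le2q(t_*)$.

Take $1/q(t_*)$ as the unit of length. That half interval now has length $\Theta^4/2$. On it $q\le2$ and $|Z|\le2/\Theta$, and $q=1$ at the final time. Step 1 and (4) with $l=2k$ give $1\le C\Theta^{-1/2}$. Hence $\Theta\le C$, and Step 1 applies to the original solution on $[\frac34,1]$. ∎

## 3. Initial traces

Consider an $\varepsilon$-regular solution on $(0,T]$ with $T\le\varepsilon^4$. Apply Lemma 5 in units of $r$, and then (4) with $l=2k$. Since $r\le\varepsilon$, we obtain
$$|\nabla^kZ|\le C_k\eta r^{-k-1},\qquad |V|+|J|\le C\eta r^{-3}.\tag{5}$$

Let $X_t$ parametrize $\Gamma_t$ with $\partial_tX=V\nu$. Then $\partial_t\,dA=-HV\,dA$ and $|HV|\le C\eta/t\le1/(8t)$. So for $0<s<t$,
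$$|X_t-X_s|\le C\eta r\le r/200,\qquad dA_s\le(t/s)^{1/8}dA_t.\tag{6}$$

For a test function $\varphi$, equation (1) gives
$$\frac d{dt}\langle\sigma_t,\varphi\rangle=\int_{\Gamma_t}(cV\nu-J)\cdot D\varphi\,dA.$$
Using (5), (6) and $\int_0^t\tau^{-3/4}(t/\tau)^{1/8}d\tau=8r$, we get
$$|\langle\sigma_t-\sigma_s,\varphi\rangle|\le C\eta r\int_{\Gamma_t}\sup_{B_{r/100}(x)}|D\varphi|\;dA(x).\tag{7}$$
Since $|\Gamma_t|\le(T/t)^{1/8}|\Gamma_T|$, the right side is $O(t^{1/8})\|D\varphi\|_\infty$.

Therefore $X_t$ converges uniformly as $t\to0$, to a map with compact image $\Gamma_0$. Also $\sigma_t$ converges to a distribution $\sigma_0$ supported in $\Gamma_0$, and (7) holds for $s=0$.

A point off $\Gamma_0$ lies in $\Omega_t$ either for all small $t$ or for no small $t$. The points of the first kind form an open set $\Omega_0$, and
$$d_H(\Gamma_t,\Gamma_0)\le C\eta r,\qquad \Omega_t=\Omega_0\ \text{ outside the }C\eta r\text{-neighbourhood of }\Gamma_0.\tag{8}$$

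**Proof of Theorem 1(d).** Let $x\in\Gamma_0$ and $0<t\le T$. Choose $x'\in\Gamma_t$ with $|x-x'|\le C\eta r$. Let $e=\nu(x')$, and let $a$ be the point of $K$ nearest to $c(x')$.

In $B_r(x')$, the set $\Omega_t$ is a subgraph over $x'+e^\perp$ with slope at most $C\varepsilon$, and $|c-a|\le C\varepsilon$. Hence (8) gives (F1), and (7) gives (F2), on $B_{r/4}(x)$ with constant $C\eta$. Finally, (F1) at all small radii shows that $\partial\Omega_0=\Gamma_0$. ∎

**An averaging operator.** Let $\Gamma$ be a closed hypersurface such that each $B_r(x)$, $x\in\Gamma$, is Euclidean and meets $\Gamma$ in a graph of slope at most $1/10$. Fix a smooth radial function $\theta\ge0$, supported in $B_{1/4}$ and equal to $1$ on $B_{1/8}$. For $\operatorname{dist}(y,\Gamma)<r/16$ set
$$k(y,z)=\frac{\theta((y-z)/r)}{\int_\Gamma\theta((y-z')/r)\,dA(z')},\qquad \mathcal A\psi(y)=\int_\Gamma k(y,z)\psi(z)\,dA(z).$$
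Then $\mathcal A1=1$ and $|k|+r|D_yk|\le Cr^{-n}$. So for $x\in\Gamma$,
$$\sup_{B_{r/16}(x)}\big(|\mathcal A\psi-\psi(x)|+r|D\mathcal A\psi|\big)\le Cr^{-n}\int_{\Gamma\cap B_{r/3}(x)}|\psi-\psi(x)|\,dA.\tag{9}$$
By the Poincaré inequality in graph charts of bounded overlap, the integral of the right side over $x\in\Gamma$ is at most $Cr\|\nabla\psi\|_{L^1(\Gamma)}$.

When $k(\cdot,z)$ or $\mathcal A\psi$ is used as a test function, it is multiplied by a cutoff that equals $1$ on the $r/20$-neighbourhood of $\Gamma$ and has gradient at most $C/r$.

## 4. Uniqueness

We prove Theorem 1(b). Let $(\Gamma_t,c)$ and $(\tilde\Gamma_t,\tilde c)$ be $\varepsilon$-regular, $\varepsilon=\varepsilon_0$, and attain the same datum. By Lemma 4 we may assume $T\le\varepsilon^4$.

**Step 1: the difference of the solutions.** By (8), $d_H(\Gamma_t,\tilde\Gamma_t)\le C\eta r$. By (2) and (8), in each $B_{r/2}(x)$, $x\in\Gamma_t$, both surfaces are therefore single graphs over $T_x\Gamma_t$ with slope at most $C\eta$, and both domains lie below them.

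Hence $\tilde\Gamma_t$ is the image of $\Gamma_t$ under a diffeomorphism $\Phi=\mathrm{id}+u\nu$, with $u$ smooth in space and time. Pull back all quantities on $\tilde\Gamma_t$ by $\Phi$. Let $\omega$ be the Jacobian of $\Phi$, and put
$$w=\omega\tilde c-c.$$

Apply (7), for both solutions, to a bump function at scale $r$. Since $c$ and $\tilde c$ oscillate by at most $C\varepsilon$ on its support, we get $|\tilde c-c|\le C\eta$. Together with (5) and the implicit function theorem, this gives
$$|\nabla^ku|\le C_k\eta r^{1-k},\qquad |\nabla^kw|\le C_k\eta r^{-k}\qquad(k\ge0).\tag{10}$$

**Step 2: the distance near $t=0$.** For $\psi\in C^\infty(\Gamma_t)$ we have
$$\int_{\Gamma_t}w\psi=\int_{\tilde\Gamma_t}\tilde c\,\psi\circ\Phi^{-1}-\int_{\Gamma_t}c\psi.$$
By (9), this differs by at most $Cr\|\nabla\psi\|_{L^1}$ from
$$\langle\tilde\sigma_t-\sigma_0,\mathcal A\psi\rangle-\langle\sigma_t-\sigma_0,\mathcal A\psi\rangle.$$
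By (7) and (9), both of these terms obey the same bound. Thus
$$\Big|\int_{\Gamma_t}w\psi\Big|\le Cr\|\nabla\psi\|_{L^1(\Gamma_t)}.$$

In particular, $w$ has mean zero on each component of $\Gamma_t$. Let $\phi$ solve $\Delta\phi=w$ with mean zero on each component. Taking $\psi=\phi$ gives $\|\nabla\phi\|_{L^2}\le Cr|\Gamma_t|^{1/2}$. Therefore
$$E(t):=\int_{\Gamma_t}(u^2+|\nabla\phi|^2)\,dA\le Cr^2|\Gamma_t|=O(t^{3/8}).\tag{11}$$

**Step 3: equations for $u$ and $w$.** Put $v=(1-uL)^{-1}\nabla u$ and $W=\sqrt{1+|v|^2}$. Then $\tilde\nu=(\nu-v)/W$ and $\omega=W\det(1-uL)$.

The parametrization $X+u\nu$ has velocity $(V+\partial^\bullet u)\nu-u\nabla V$. Writing this as $\tilde V\tilde\nu+d\Phi(\tau)$, we find
$$\partial^\bullet u=W\tilde V-V-u\,v\cdot\nabla V,\qquad \tau=(1-uL)^{-1}(\tilde Vv/W-u\nabla V).$$
Subtracting the two conservation laws gives
$$\partial_t(w\,dA)=(\operatorname{div}\xi)\,dA,\qquad \xi=\omega(\tilde J+\tilde c\,\tau)-J.$$

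Fix a time and use units in which $r=1$. The system becomes $(1)_\lambda$ with $\lambda\le\varepsilon$. Put
$$\mathbf z=(\lambda,Z,\dots,\nabla^3Z),\qquad \mathbf y=(u,\dots,\nabla^4u,\;w,\dots,\nabla^3w).$$

The tensor $\tilde L$, the pulled-back metric and the difference of the two connections are smooth functions of $u,\nabla u,\nabla^2u,L,\nabla L$. Also $\tilde c=(c+w)/\omega$. The quantities $\tilde V,\tilde J$ contain at most two derivatives of $\tilde L$ and three of $\tilde c$. Hence
$$(\partial^\bullet u,\xi)=\mathcal F(c,\mathbf z,\mathbf y)$$
for a fixed smooth tensorial function $\mathcal F$ with $\mathcal F(c,\mathbf z,0)=0$.

At $\mathbf z=0$, its linearization in $\mathbf y$ is that of $(1)_0$ at a plane with constant concentration:
$$D_{\mathbf y}\mathcal F(c,0,0)\mathbf y=\big(-\alpha(c)\Delta^2u,\,-\beta(c)\nabla\Delta w\big).$$
Indeed, there $\omega-1$, $\tau$, $\tilde P$ and $\tilde Q$ vanish to second order in $\mathbf y$. The remainder is $B\mathbf y$, where
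$$B=\int_0^1\big(D_{\mathbf y}\mathcal F(c,\mathbf z,s\mathbf y)-D_{\mathbf y}\mathcal F(c,0,0)\big)\,ds.$$
By (5) and (10), $|B|+|\nabla B|+|\nabla^2B|\le C\eta$.

Let $Y=(u,\nabla\phi)$, so that $w=\operatorname{div}\nabla\phi$ is a contraction of $\nabla Y$. By the Gauss equation, the curvature tensor and its derivatives are $O(\eta)$. So commuting derivatives produces only errors of the same type as $B\mathbf y$. Thus
$$(\partial^\bullet u,\xi)=-\operatorname{diag}(\alpha(c),\beta(c))\,\Delta^2Y+\sum_{k=0}^4B_k\nabla^kY,\qquad \|B_k\|_{C^2}\le C\eta,\tag{12}$$
where $\Delta$ is the connection Laplacian.

**Step 4: the energy estimate.** We have $\int|\nabla\phi|^2=-2\int w\phi-\int|\nabla\phi|^2$, and the right side is stationary under variations of $\phi$. Since $\partial_tg=-2VL=O(\eta)$, differentiation gives
$$E'\le2\int(u\,\partial^\bullet u+\xi\cdot\nabla\phi)\,dA+C\eta E.$$

Insert (12) and integrate by parts at most twice. The first two derivatives of $\alpha(c)$ and $\beta(c)$ are $O(\eta)$. With $\alpha_0=\min_{K'}\min(\alpha,\beta)$ we obtain
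$$E'\le-2\alpha_0\|\Delta Y\|_{L^2}^2+C\eta\|Y\|_{H^2}^2.$$
Bochner's formula and the curvature bounds give $\|Y\|_{H^2}^2\le C(\|\Delta Y\|_{L^2}^2+\|Y\|_{L^2}^2)$. So $E'\le C\eta E$ for small $\eta$.

Both summands of $E$ scale in the same way. In the original units, therefore,
$$E'\le C\eta E/t\le E/(4t).$$
Thus $t^{-1/4}E$ is nonincreasing. By (11) it tends to $0$ as $t\to0$. Hence $u=0$ and $w=0$. ∎

## 5. The a priori estimate

**Lemma 6 (Liouville theorem).** Let $(u,c)$ be a smooth graphical solution of $(1)_0$ on $\mathbb R^n\times(0,1]$, and let $a\in K$. Put $w=cW-a$ and $U=(\partial u,w)$. Suppose that
$$|\partial^kU|\le C_k\eta\,t^{-k/4}\qquad(k\ge0)$$
and that $U(t)\to0$ in distributions as $t\to0$. If $\eta$ is small, depending on $C_0,\dots,C_{12}$, then $U=0$.

*Proof.* Substitute $c=(a+w)/W$ in (3). Since $\lambda=0$, the expressions $WV$ and $WJ'+cV\partial u$ are sums of terms
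$$b(U)\partial^3U,\qquad b(U)\,\partial U\,\partial^2U,\qquad b(U)(\partial U)^3,$$
with $b$ smooth near $0$, uniformly in $a\in K$. Their linear parts at $U=0$ are $-\alpha(a)\Delta^2u$ and $-\beta(a)\partial\Delta w$. So each component satisfies
$$\partial_tU^i+a_i\Delta^2U^i=\operatorname{div}h^i,\qquad |h|\le C\big(|U||\partial^3U|+|\partial U||\partial^2U|+|\partial U|^3\big),$$
with constants $a_i\in\{\alpha(a),\beta(a)\}$.

Let $S=\sup|U|\le C_0\eta$. By (4) with $l=4k$, we have $|\partial^kU|\le CS^{3/4}t^{-k/4}$ for $1\le k\le3$. Hence $|h|\le CS^{3/2}t^{-3/4}$.

As in [KL], we use Duhamel's formula for the biharmonic heat kernel, whose gradient has $L^1$ norm $Ct^{-1/4}$. Start at time $s>0$ and let $s\to0$. The free term tends to zero pointwise, since $U(s)\to0$ weakly-$*$ in $L^\infty$. Thus
$$|U(t)|\le CS^{3/2}\int_0^t(t-\tau)^{-1/4}\tau^{-3/4}\,d\tau\le CS^{3/2}.$$
So $S\le CS^{3/2}$, which forces $S=0$ when $\eta$ is small. ∎

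**Proposition 7.** For each $\varepsilon\le\varepsilon_0$ there is $\delta_1\in(0,\varepsilon]$ with the following property. Suppose that an $\varepsilon$-regular solution on $(0,t]$ attains a $(\delta_1,R)$-flat datum, with $R\le1$ and $r=t^{1/4}\le\delta_1R$. Then at time $t$,
$$r|Z|\le\tfrac\varepsilon2,\qquad \operatorname{dist}(c,K)\le\tfrac\varepsilon2,\qquad d_{\Gamma_t}(x,y)\le\tfrac32|x-y|\ \text{ whenever }|x-y|<2r.\tag{13}$$

*Proof.* Otherwise there are counterexamples with flatness constants $\delta_j\to0$, for which (13) fails at a point $x_j$ and a time $t_j$. Use $\lambda_j=t_j^{1/4}\le\delta_j$ as the unit of length. The solutions now live on $(0,1]$, solve $(1)_{\lambda_j}$, and satisfy the scale-invariant estimates (5)–(8). Their data are flat up to radius $1/\delta_j$.

Place the origin at a point of $\Gamma_0^j$ within distance $C\eta$ of $x_j$. Apply flatness at radius $\rho_j=\delta_j^{-1/(n+2)}$, and note that
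$$\rho_j\to\infty,\qquad \delta_j\rho_j^{n+1}\to0.$$
After rotating and passing to a subsequence, $e=e_{n+1}$ and $a_j\to a\in K$.

Fix $t_0>0$. Let $j$ be large and $t\in[t_0,1]$. By (F1) and (8), the set $\Gamma_t^j\cap B_{\rho_j-1}$ lies in the slab $|y_{n+1}|\le C\eta r$. Within this ball, $\Omega_t^j$ contains the region below the slab and misses the region above it.

The local graphs given by (2) have radius comparable to $r$ and lie in the slab. So their tangent planes have slope at most $C\eta$. Each vertical line over the disc of radius $\rho_j/2$ meets the surface in the slab. It does so only once, because two intersection points would lie on the same local graph. Thus the surface is the graph of a function $u_j$ over this disc, with upward normal. By (5),
$$|\partial^ku_j|\le C_k\eta r^{1-k}\quad(k\ge0),\qquad |\partial^kc_j|\le C_k\eta r^{-k}\quad(k\ge1).$$

Equations (3) bound the time derivatives. A subsequence therefore converges locally smoothly to a solution $(u,c)$ of $(1)_0$ on $\mathbb R^n\times(0,1]$ with the same bounds. In particular, $u(t)\to0$ uniformly as $t\to0$.

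Let $\psi\in C_c^\infty(\mathbb R^n)$. Apply (7) and (F2) to $\psi$ times a vertical cutoff equal to $1$ on $[-1,1]$, and let $j\to\infty$. With $w=cW-a$ this gives
$$\Big|\int w(t)\psi\Big|\le C\eta r\int_{\mathbb R^n}\sup_{|y'-y|<r}|\partial\psi(y')|\,dy.$$
Hence $w(t)\to0$ in distributions. Taking for $\psi$ a bump function at scale $r$, and using $|\partial w|\le C\eta/r$, we also get $|w|\le C\eta$.

All these constants are independent of $\varepsilon$. So Lemma 6 applies if $\varepsilon_0$ is small, and gives $\partial u=0$ and $c=a$. At time $1$, the surfaces thus converge locally smoothly to a single plane, and the concentrations converge to $a\in K$. Then (13) holds at $x_j$ for large $j$, a contradiction. ∎

## 6. Existence and continuous dependence

**Lemma 8.** Let $(\Omega_0,c_0\,dA)$ be smooth and $(\delta_1,R)$-flat, with $R\le1$ and $\operatorname{dist}(c_0,K)<\varepsilon$. Then its classical solution exists and is $\varepsilon$-regular on $(0,(\delta_1R)^4]$.

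*Proof.* The classical solution is $\varepsilon$-regular for a short time. Let $t_1\le(\delta_1R)^4$ be the supremum of the times up to which it exists and is $\varepsilon$-regular. By (8), the surfaces stay in a compact subset of $N$, and the balls $B_{3r}(x)$, $x\in\Gamma_t$, are Euclidean.

By (5), all covariant derivatives of $Z$, $V$ and $J$ are bounded near $t_1$. Integrating the evolution equations in time shows that $X_t$ and $c$ extend smoothly to $t_1$, with nondegenerate metric. The conditions (2) pass to the limit, and the last of them shows that $X_{t_1}$ is an embedding.

Proposition 7 now gives (13) at $t_1$. By Lemma 4 and continuity, the solution extends beyond $t_1$ and still satisfies (2). Hence $t_1=(\delta_1R)^4$. ∎

The next lemma smooths the surface as in [HW] and [He, §2]. The concentration is smoothed in a way that preserves mass.

**Lemma 9.** Given $\delta_1>0$, there is $\delta>0$ such that every $(\delta,R)$-flat datum is the limit, as $s\to0$, of smooth $(\delta_1,R/4)$-flat data $(\Omega^s,\sigma^s=c^s\,dA)$ with $\operatorname{dist}(c^s,K)<\delta_1$.

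*Proof.* We choose first $\Lambda\ge10$ large and then $\delta$ small. Let $s<R/(10\Lambda)$. Let $\zeta_s$ be a standard radial mollifier supported in $\bar B_s$. Put $F=\mathbf 1_{\Omega_0}*\zeta_s$ near $\Gamma_0$, and $F=\mathbf 1_{\Omega_0}$ at distance greater than $s$ from $\Gamma_0$. Set
$$\Omega^s=\{F>\tfrac12\},\qquad \Gamma^s=\partial\Omega^s.$$
Then $\Omega^s=\Omega_0$ outside the $s$-neighbourhood of $\Gamma_0$.

*Radii at most $\Lambda s$.* Let $x\in\Gamma_0$, and take $e,a$ from flatness at radius $5\Lambda s$. Use coordinates with $x=0$ and $s=1$.

By (F1), on $B_{4\Lambda}$ the function $F$ is $C\Lambda\delta$-close in $C^1$ to the mollified indicator $F_0(y\cdot e)$ of a half-space. Here $F_0$ is nonincreasing, $F_0(0)=\frac12$ and $F_0'(0)<0$. So in $B_{3\Lambda}$ the set $\Omega^s$ is the subgraph of a smooth function on $e^\perp$ with $C^1$ norm at most $C\Lambda\delta$.

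In particular, $\Gamma_0$ lies within $s/100$ of $\Gamma^s$. The kernel $k$ and the operator $\mathcal A$ of Section 3 are defined for $\Gamma^s$ at scale $s$. Put
$$c^s(z)=\langle\sigma_0,k(\cdot,z)\rangle,\qquad\text{so that}\qquad \langle\sigma^s,\varphi\rangle=\langle\sigma_0,\mathcal A\varphi\rangle.$$

For $z\in\Gamma^s\cap B_{2\Lambda}$, the graph estimate gives $\int_{e^\perp}k(y,z)\,dy=1+O(\Lambda\delta)$. Then (F2) gives $|c^s(z)-a|\le C\Lambda^{n+1}\delta$. So the new datum satisfies (F1) and (F2) at all radii at most $\Lambda s$, with constant $C\Lambda^{n+1}\delta$.

*A covering bound.* Let $x\in\Gamma_0$, $\rho\le R$ and $\delta<q<1$. By (F1), $\Gamma_0\cap B_\rho(x)$ is covered by $C_nq^{-n}$ balls of radius $q\rho$ centred on $\Gamma_0$. Fix $q=C_n^{-2}$ and iterate. For $s\le\rho$, it follows that an $s/100$-separated subset of $\Gamma_0\cap B_\rho(x)$ has at most $C(\rho/s)^{n+1/2}$ points.

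*Radii $\rho\in[\Lambda s,R/4]$.* Let $x'\in\Gamma^s$, and choose $x\in\Gamma_0$ with $|x-x'|\le s$. Take $e,a$ from flatness on $B_{2\rho}(x)$. Then (F1) holds for $\Omega^s$ on $B_\rho(x')$ with constant $2\delta+2/\Lambda$.

Let $\varphi\in C_c^\infty(B_\rho(x'))$ and $h=\mathcal A\varphi-\varphi$. On the $s/20$-neighbourhood of $\Gamma^s$, estimate (9) gives
$$|h|+s|Dh|\le Cs\|D\varphi\|_\infty.$$
Moreover, $h$ vanishes outside $B_{3\rho/2}(x)$.

Take a maximal $s/100$-separated subset of $\Gamma_0$. Take a partition of unity $\chi_i$ near $\Gamma_0$, subordinate to the balls of radius $s/50$ about its points, with $|D\chi_i|\le C/s$. Condition (F2) on these balls gives $|\langle\sigma_0,\chi_ih\rangle|\le Cs^{n+1}\|D\varphi\|_\infty$. Summing with the covering bound,
$$|\langle\sigma^s-\sigma_0,\varphi\rangle|\le C(s/\rho)^{1/2}\rho^{n+1}\|D\varphi\|_\infty.\tag{14}$$

Moving the plane from $x$ to $x'$ changes the integral of $\varphi$ by at most $Cs\rho^n\|D\varphi\|_\infty$. So (F2) holds for $\sigma^s$ with constant $C(\delta+\Lambda^{-1/2})$.

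Choose $\Lambda$, and then $\delta$, so that all these constants are less than $\delta_1$. Finally, (14) with fixed $\rho$ shows that $\sigma^s\to\sigma_0$. ∎

**Proof of Theorem 1(a) and (c).** Take $\delta_1$ from Proposition 7, and $\delta\le\delta_1/4$ from Lemma 9. Put $T=(\delta R)^4$.

Suppose that a sequence of data converges to a $(\delta,R)$-flat datum $(\Omega_0,\sigma_0)$, and that each is attained by an $\varepsilon$-regular solution on $(0,T]$. By (8), these solutions eventually lie in a fixed compact subset of $N$. By (2), (5) and the Arzelà–Ascoli theorem in local graph charts, a subsequence converges smoothly on compact subintervals of $(0,T]$. The limit is an $\varepsilon$-regular solution.

The areas $|\Gamma_T^j|$ are uniformly bounded, by (2) and a finite covering. So (7) gives
$$|\langle\sigma_t^j-\sigma_0^j,\varphi\rangle|\le C't^{1/8}\|D\varphi\|_\infty,$$
with $C'$ independent of $j$. This estimate and (8) pass to the limit. Hence the limit solution attains $(\Omega_0,\sigma_0)$.

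Applying this to the data of Lemma 9 and their solutions from Lemma 8 proves (a); the derivative bounds are (5). Applying it to the sequence in (c), and using (b) to identify every subsequential limit, proves (c). ∎

## 7. Proof of Corollary 2

**Mollification.** Mollify in charts and patch with a partition of unity, to obtain $(f^s,c^s)$ for $0<s\le s_0$. Put $(f^0,c^0)=(f,c_0)$. The maps $f^s$ are uniformly Lipschitz, $c^s$ takes values in $K$, and the pairs $(df^s,c^s)$ have a common VMO modulus.

As in [BN], the averages of a VMO function over small balls are uniformly close to its essential range. So, after decreasing $\kappa$ and $s_0$, we have $|df^s(v)|\ge\kappa|v|$ for all $s\in[0,s_0]$.

**Blow-ups.** Let $p_j\in M$, $s_j\in[0,s_0]$ and $r_j\to0$. By the common VMO modulus, a subsequence of the maps
$$z\mapsto r_j^{-1}\big(f^{s_j}(\exp_{p_j}r_jz)-f^{s_j}(p_j)\big)$$
converges locally uniformly and in $W^{1,1}_{\rm loc}$ to a linear map $A$ with $|Av|\ge\kappa|v|$. Along a further subsequence, the rescaled concentrations converge in $L^1_{\rm loc}$ to a constant $a\in K$.

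Arguing by contradiction with $r_j=d(p_j,q_j)$, we find $\ell>0$ such that, for all $s$,
$$|f^s(p)-f^s(q)|\ge\tfrac\kappa2\,d(p,q)\qquad\text{whenever }d(p,q)\le2\ell.\tag{15}$$

**The ambient space.** Take disjoint copies $D_p$ of the balls $B_{\kappa\ell/8}(f(p))$, $p\in M$. Identify the common points of $D_p$ and $D_q$ whenever $d(p,q)<\ell$.

By (15), if two of these balls overlap and $d(p,q)\le2\ell$, then $d(p,q)<\ell/2$. So the identification is an equivalence relation. The quotient $N$ is a manifold with a local diffeomorphism $\iota$ to $\mathbb R^{n+1}$. It is Hausdorff, because distinct points with the same image lie in disjoint balls.

For small $s$, let $\hat f^s(p)$ be the point $f^s(p)$ of $D_p$. If $\hat f^s(q)\in D_p$, then $d(p,q)<\ell$ and (15) applies. So $\hat f^s$ is an embedding, and a small ball of radius $\rho$ about $\hat f^s(p)$ contains only points $\hat f^s(q)$ with $d(p,q)\le2\rho/\kappa$.

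Put $\Gamma^s=\hat f^s(M)$ and $\sigma^s=\hat f^s_\#(c^s\,dA_{f^s})$. In every blow-up, the sets $\Gamma^{s_j}$ converge locally in Hausdorff distance to the plane $A(\mathbb R^n)$. The measures converge weakly, with locally bounded variation, to $a$ times its area measure. This convergence is uniform over 1-Lipschitz functions supported in the unit ball. Hence, for every $\delta$, (F2) holds at all small radii, uniformly in $s$.

**The two sides.** Let $e^s(p,\rho)$ be the normalized mean of the oriented unit normal of $f^s$ over the geodesic ball $B(p,\rho)$. In every blow-up it converges to the oriented normal of $A$. This remains true for centres at distance $O(r_j)$ from $p_j$ and radii comparable to $r_j$.

Let $y$ have small distance $d>0$ from $\Gamma^s$, with a nearest point $\hat f^s(p)$. Declare that $y\in\Omega^s$ if
$$(y-\hat f^s(p))\cdot e^s(p,d)<0.$$
In a blow-up limit, this rule selects the half-space below the oriented plane. Blowing up at scale $d$ therefore gives $d_0>0$ such that, for $d<d_0$, the sign is nonzero, independent of the nearest point, and constant on $B_{d/2}(y)$. Blowing up at scale $\rho$ gives (F1) for every $\delta$ and all small $\rho$, uniformly in $s$. The vector $e^s(p,\rho)$ serves in both (F1) and (F2).

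Replace $N$ by the $d_0/2$-neighbourhood of $\Gamma^0$, and decrease $s_0$. Then the data $(\Omega^s,\sigma^s)$ are vanishingly flat, uniformly in $s$. They converge to $(\Omega^0,\sigma^0)$, because $f^s\to f$ uniformly and $(df^s,c^s)\to(df,c_0)$ in $L^1$. Theorem 1 and Lemma 8 now give the solution and the convergence of the classical solutions to it.

**Energy.** Continuous functions are in VMO, and so are $W^{1,n}$ functions, by the Poincaré inequality. For $n=2$ and Sobolev data, $(f^s,c^s)\to(f,c_0)$ in $W^{2,2}\times W^{1,2}$. The concentrations are uniformly bounded, and the metrics are uniformly bounded and nondegenerate. Hence $\mathcal E(f^s,c^s)\to\mathcal E(f,c_0)$.

Smooth solutions of the gradient flow satisfy $\mathcal E'=-\int(V^2+m|\nabla\mu|^2)\,dA$. Integrate this identity, let $s\to0$, and apply Fatou's lemma. ∎

## References

[BN] H. Brezis, L. Nirenberg, *Degree theory and BMO. I*, Selecta Math. 1 (1995).

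[CHN] K. Chen, R. Hu, Q.-H. Nguyen, *Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry*, arXiv:2407.05313.

[Gu] B. Gulyak, *The Willmore flow of graphs with boundary data: low-regularity initial data and global convergence*, preprint.

[GW] H. Garcke, M. Wilke, *Analysis of a Cahn–Hilliard–Canham–Helfrich system for the evolution of a two-phase membrane*, arXiv:2606.07272.

[He] O. Hershkovits, *Mean curvature flow of Reifenberg sets*, Geom. Topol. 21 (2017); arXiv:1412.4799.

[Hu] H. Huang, *The Cauchy problem for fully nonlinear parabolic systems on manifolds*, arXiv:1506.05030.

[HW] G. Hong, L. Wang, *A new proof of Reifenberg's topological disc theorem*, Pacific J. Math. 246 (2010).

[KL] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012); arXiv:0902.1488.

[KS] E. Kuwert, R. Schätzle, *Gradient flow for the Willmore functional*, Comm. Anal. Geom. 10 (2002).

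[LSS] J. LeCrone, Y. Shao, G. Simonett, *The surface diffusion and the Willmore flow for uniformly regular hypersurfaces*, arXiv:1901.00208.

[PR1] F. Palmurella, T. Rivière, *The parametric approach to the Willmore flow*, arXiv:2012.11419.

[PR2] F. Palmurella, T. Rivière, *The parametric Willmore flow*, arXiv:2308.03144.

[So] V. A. Solonnikov, *On boundary value problems for linear parabolic systems of differential equations of general form*, Trudy Mat. Inst. Steklov. 83 (1965).

[To] X. Tolsa, *Uniform rectifiability, Calderón–Zygmund operators with odd kernel, and quasiorthogonality*, Proc. London Math. Soc. 98 (2009).
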